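\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\nF}[1]{\lVert\nabla #1\rVert}
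\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Disc}{Disc}

\title[The mixed Christoffel--Minkowski problem]{Regularity of convex solutions of the mixed Christoffel--Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove that a convex body has a smooth support function as soon as one of its mixed area measures, formed with smooth and positively curved reference bodies, has a smooth positive density. The underlying equation is not a symmetric function of eigenvalues. We derive a Jacobi inequality for it from the concavity of the operator, and the second derivative bounds then come from a pointwise maximum principle. The same bounds give curvature estimates for convex hypersurfaces in normed spaces, which are purely interior in the case of the anisotropic scalar curvature.
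\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K\subset\bR^{n+1}$ be a convex body, that is, a compact convex set with interior points, and let $h_K$ be its support function. If $h_K\in C^2(\bS^n)$, the eigenvalues of $W_K=\nabla^2h_K+h_KI\geq0$ are the principal radii of $K$. The body is of class $C^\infty_+$ if $h_K$ is smooth and $W_K>0$. Alexandrov and Fenchel--Jessen attached to any $n$ convex bodies a measure $S(K_1,\ldots,K_n;\cdot)$ on $\bS^n$, their mixed area measure; see \cite[Section 5.1]{Schneider}. For $C^2$ support functions, its density is the mixed discriminant $\Disc(W_{K_1},\ldots,W_{K_n})$.

Fix $1\le k\le n$ and reference bodies $L_1,\ldots,L_{n-k}$. The mixed Christoffel--Minkowski problem concerns the equation
\begin{equation}\label{mixed}
S(K[k],L_1,\ldots,L_{n-k};\cdot)=f\,d\omega,
\end{equation}
where $K[k]$ stands for $k$ copies of the unknown body and $d\omega$ is the spherical measure. It contains several classical problems:
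\[
\begin{alignedat}{2}
&k=n &\quad&\text{is the Minkowski problem,}\\
&\text{$k=1$ and all $L_j$ balls}&&\text{is the Christoffel problem,}\\
&\text{$1<k<n$ and all $L_j$ balls}&&\text{is the Christoffel--Minkowski problem.}
\end{alignedat}
\]

We ask whether a solution of \eqref{mixed} must be smooth when the data are. For $k=n$ this is the regularity theorem of Lewy, Nirenberg, Pogorelov and Cheng--Yau \cite{Lewy,Nirenberg,Pogorelov,Cheng-Yau}. For $k=1$ the equation is linear. When the $L_j$ are balls, \eqref{mixed} is a $k$-Hessian equation on the sphere, which is well understood \cite{Guan-Ma,GMZ}. For $1<k<n$ and general reference bodies, to our knowledge neither regularity nor an a priori bound for the radii was known. The reason is that the operator is no longer a symmetric function of eigenvalues, while the known concavity inequalities, which control the third order terms, are statements about symmetric functions. We postpone a fuller account of earlier work to Section \ref{Literature}.

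Our main result answers the question.

\begin{theorem}\label{main}
Let $2\le k\le n-1$, let $L_1,\ldots,L_{n-k}$ be of class $C^\infty_+$, and let $f\in C^\infty(\bS^n)$ be positive. If a convex body $K$ satisfies \eqref{mixed}, then $h_K\in C^\infty(\bS^n)$. Moreover, the principal radii of $K$ are bounded by a constant depending only on $n$, $k$, the bodies $L_j$, $\min f$ and $\|f\|_{C^2}$.
\end{theorem}

The estimate behind this theorem holds for a larger class of equations. Write $z=(x,u,Du)$. For $k$-element subsets $I,J$ of $\{1,\ldots,n\}$, let $A_{IJ}$ be the corresponding submatrix of $A$.

\begin{definition}\label{class}
A \emph{mixed Hessian equation of order $k$} is an equation
\begin{equation}\label{equation}
P(z,D^2u)=f(z),\qquad P(z,A)=\sum_{|I|=|J|=k}E_{IJ}(z)\det A_{IJ},
\end{equation}
where $E=(E_{IJ})$ is symmetric, $E$ and $f$ are $C^2$, and for some $\Lambda\geq1$ the following hold at all points $z=(x,u(x),Du(x))$:
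\begin{enumerate}
\item $\Lambda^{-1}I\le E\le\Lambda I$ and $\Lambda^{-1}\le f\le\Lambda$, and the first and second derivatives of $E$ and $f$ are bounded by $\Lambda$;
\item $A\mapsto P(z,A)^{1/k}$ is concave on positive definite matrices.
\end{enumerate}
\end{definition}

The operators $\Disc(A[k],G_1(z),\ldots,G_{n-k}(z))$ and $\sigma_k(G(z)A)$, with positive definite $G_j$ and $G$, are of this type; see Lemma \ref{examples}.

\begin{theorem}\label{estimates}
Let $2\le k\le n$, let $\Omega\subset\bR^n$ be a convex domain, and let $u\in C^4(\Omega)$ be a convex solution of a mixed Hessian equation of order $k$, with $\diam\Omega+\sup|Du|\le M$.
\begin{enumerate}
\item[(a)] If $u=0$ on $\partial\Omega$, then $|u|^\beta|D^2u|\le C$ in $\Omega$, where $\beta$ and $C$ depend only on $n,k,\Lambda,M$.
\item[(b)] If $k=2$ and $\Omega=B_r$, then, with no boundary condition, $\sup_{B_{r/2}}|D^2u|\le C(n,r,\Lambda,M)$.
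\end{enumerate}
\end{theorem}

We comment on the method and on the hypotheses.

\begin{remark}
The plan of the proof comes from B.~Wang's interior estimate for the curvature quotient $\sigma_k/\sigma_{k-2}$ \cite{Wang}, which builds on Guan--Qiu \cite{Guan-Qiu}. Concavity is first turned into a Jacobi inequality, and this is then fed into a Bernstein argument. As in \cite{Wang}, a whole range of large indices has to be treated together, and in (b) we use the auxiliary function of \cite{Guan-Qiu}. The quantity $\log\lambda_{\max}$ used in those papers does not suffice here. Our replacement is the logarithm of the product of the large eigenvalues, plus two bounded corrections.
\end{remark}

\begin{remark}
The Jacobi inequality holds uniformly along a family of equations which joins \eqref{equation} to the Monge--Amp\`ere equation. Every other member of this family has smooth convex solutions. This is what allows us to pass from an a priori estimate to the regularity of weak solutions.
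\end{remark}

\begin{remark}
Part (b) is false for $k\geq3$, by the examples of Pogorelov and Urbas \cite{Pogorelov,Urbas}. For $\sigma_2(D^2u)=1$ and for constant scalar curvature it is now known without convexity \cite{Li-Wu-2,Qiu-Yan}. In our class convexity cannot be dropped: Remark \ref{counterexample} shows that (b) fails for admissible solutions with $D^2u\geq-sI$, however small $s>0$ is.
\end{remark}

\begin{remark}
We do not address the existence problem for \eqref{mixed}, and we do not claim a positive lower bound for the radii. When the coefficients depend on $u$ or $Du$, we prove a priori estimates only.
\end{remark}

Dependence on $Du$ is needed for the following application. Let $\gamma$ be the support function of a body of class $C^\infty_+$, the Wulff shape. The anisotropic principal curvatures $\kappa^\gamma$ of a hypersurface with outer unit normal $\nu$ are the eigenvalues of $(\nabla^2\gamma+\gamma I)(\nu)\circ d\nu$.

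\begin{corollary}\label{normed}
Let $2\le k\le n$, let $\psi\in C^2(\bR^{n+1}\times\bS^n)$ be positive, and let $\Sigma$ be a convex $C^4$ hypersurface with $\sigma_k(\kappa^\gamma)=\psi(X,\nu)$.
\begin{enumerate}
\item[(a)] If $\Sigma=\partial K$ with $B_{r_1}\subset K\subset B_{r_2}$, then its principal curvatures are bounded in terms of $n,k,r_1,r_2,\gamma,\psi$.
\item[(b)] If $k=2$ and $\Sigma$ is the graph of $u$ over $B_r$, then its principal curvatures over $B_{r/2}$ are bounded in terms of $n,r,\gamma,\psi,\|u\|_{C^1(B_r)}$.
\end{enumerate}
\end{corollary}

For $\gamma\equiv1$, these are the estimates of Guan--Ren--Wang \cite{GRW} and Guan--Qiu \cite{Guan-Qiu} for convex hypersurfaces.

Section \ref{preliminaries} contains the algebra and introduces the family of equations. Theorem \ref{estimates} is proved in Section \ref{section estimates}, Theorem \ref{main} in Section \ref{section main}, and Corollary \ref{normed} in Section \ref{section corollary}.

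\section{Preliminaries}\label{preliminaries}

\begin{notation}
Eigenvalues are ordered as $\lambda_1\geq\cdots\geq\lambda_n$. The letters $c,C$ denote positive constants depending only on $n,k,\Lambda,M$, unless stated otherwise, and $a\approx b$ means $cb\le a\le Cb$. We write $\wedge^kA=(\det A_{IJ})$, so that $P=\tr(E\wedge^kA)$. Definition \ref{class} is invariant under rotations, up to a dimensional factor in $\Lambda$.
\end{notation}

\begin{lemma}\label{examples}
Let $G$ and $G_j$ be uniformly positive definite and bounded in $C^2$. Then $\sigma_k(GA)$ and $\Disc(A[k],G_1,\ldots,G_{n-k})$ satisfy the conditions on $P$ in Definition \ref{class}.
\end{lemma}
\begin{proof}
For the first operator, $E=\wedge^kG$. For the second, $E$ is multilinear in the $G_j$. If $G_j=\xi_j\otimes\xi_j$, it equals $\frac{k!}{n!}\,\xi\otimes\xi$, where $\xi$ is the Hodge dual of $\xi_1\wedge\cdots\wedge\xi_{n-k}$. Hence $E$ is monotone in each $G_j\geq0$, and it is a positive multiple of the identity when all $G_j=I$. This gives (1). Both operators are obtained by polarizing the determinant in positive definite directions, so (2) is G\aa rding's theorem \cite{Garding}.
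\end{proof}

Set $\cG(z,A)=\log(P(z,A)/f(z))$ and $\cG^{ij}=\partial\cG/\partial A_{ij}$.

\begin{lemma}\label{structure}
Let $A=\diag(\lambda_i)\geq0$ with $\lambda_k>0$. Then
\[
P\approx\lambda_1\cdots\lambda_k,\qquad (\cG^{ij})\approx\diag\Big(\frac1{\max\{\lambda_i,\lambda_k\}}\Big),\qquad |\cG_z|\le C,
\]
and $|\cG^{ij}(\Xi^TA+A\Xi)_{ij}|\le C|\Xi|$ for every matrix $\Xi$.
\end{lemma}
\begin{proof}
The matrix $\wedge^kA$ is nonnegative with trace $\sigma_k(A)\approx\lambda_1\cdots\lambda_k$. This gives the first and the third assertions. It also gives the last one, since replacing $A$ by $e^{t\Xi^T}Ae^{t\Xi}$ amounts to changing $E$ by $O(t|\Xi|)$. Finally, the derivative of $\wedge^k(A+t\,\xi\otimes\xi)$ at $t=0$ is nonnegative with trace $\sum_i\sigma_{k-1}(\lambda|i)\xi_i^2$, and $\sigma_{k-1}(\lambda|i)\approx\lambda_1\cdots\lambda_k/\max\{\lambda_i,\lambda_k\}$.
\end{proof}

Fix a smooth, concave, nondecreasing function $\Psi$ with $\Psi(t)=t$ for $t\le\frac12$ and $\Psi$ constant for $t\geq1$. For $\varepsilon\in[0,1]$, consider
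\begin{equation}\label{family}
(1-\varepsilon)\,\Psi\big(\cG(z,D^2u)\big)+\varepsilon\log\det D^2u=0.
\end{equation}
For $\varepsilon>0$ we require $D^2u>0$. For $\varepsilon=0$ the second term is omitted and $u$ is convex, so \eqref{family} is \eqref{equation}. The left-hand side is concave in $D^2u$.

\begin{lemma}\label{lower}
A solution of \eqref{family} satisfies $\cG\geq-C\varepsilon$, and hence $\lambda_1\cdots\lambda_k\geq c$. If $\varepsilon>0$, then $e^{-1/\varepsilon}\le\det D^2u\le C$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$. We have $\log\det D^2u\le C+\frac nk\cG$. Where $\cG<0$, the equation therefore gives $(1-\varepsilon+\frac nk\varepsilon)\cG\geq-C\varepsilon$, and also $\det D^2u\le C$. Where $\cG\geq0$, it gives $\det D^2u\le1$. The lower bound for the determinant follows from $\Psi\le1$.
\end{proof}

The normalized linearization of \eqref{family} is
\[
\cL=F^{ij}\partial_{ij}+\kappa\,\cG_{u_j}\partial_j,\qquad F^{ij}=\kappa\,\cG^{ij}+(1-\kappa)u^{ij},\qquad \kappa=\frac{(1-\varepsilon)\Psi'}{(1-\varepsilon)\Psi'+\varepsilon},
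\]
where $(u^{ij})=(D^2u)^{-1}$. Note that $0\le\kappa\le1-\varepsilon$. If $\varepsilon=0$, then $\kappa=1$ and all terms with the factor $1-\kappa$ are omitted. We put
\[
\nF{\phi}^2=F^{ij}\phi_i\phi_j,\qquad \cT=\tr F+F^{ij}u_{il}u_{jl}.
\]
Differentiating \eqref{family} once and using Lemma \ref{structure}, we obtain
\begin{equation}\label{basic}
|\cL x_j|+|\cL u|+|\cL u_j|\le C,\qquad \cT\geq c\,(\lambda_1+\lambda_k^{-1}).
\end{equation}

The last lemma separates the large eigenvalues from the others. Let $1\le m\le k-1$, and suppose that the upper left $m\times m$ block $A'$ of $A\geq0$ is invertible. Then
\begin{equation}\label{block}
A=U^T\begin{pmatrix}A'&0\\0&S\end{pmatrix}U,\qquad U=\begin{pmatrix}I&\theta\\0&I\end{pmatrix},
\end{equation}
where $S\geq0$ is the Schur complement and $A'\theta$ is the upper right block of $A$.

\begin{lemma}\label{splitting}
\begin{enumerate}
\item[(a)] There are polynomials $Q_{IJ}$, depending only on $n,k,m$, such that for every $\tau>0$,
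\[
\det A_{IJ}=\tau^{k-m}\det A'\cdot Q_{IJ}\big(\tau (A')^{-1},\theta,S/\tau\big).
\]
\item[(b)] If $|\theta|\le\frac14$ and $\lambda_{\min}(A')\geq8\lambda_{\max}(S)$, then for every $i$,
\[
\lambda_i(A)=\big(1+O(|\theta|^2)\big)\,\lambda_i\big(\diag(A',S)\big),
\]
with an absolute implied constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the Cauchy--Binet formula, $\det A_{IJ}$ is a combination of $k\times k$ minors of $\diag(A',S)$, with coefficients polynomial in $\theta$. Such a minor is zero or the product of a minor of $A'$ of order $m-i$ and a minor of $S$ of order $k-m+i$. By Jacobi's formula, the first factor is $\pm\det A'$ times a minor of $(A')^{-1}$ of order $i$.

(b) The $\lambda_i(A)$ are the min-max values of $\langle\diag(A',S)\xi,\xi\rangle/|U^{-1}\xi|^2$, where $\xi=(\xi',\xi'')$ and $|U^{-1}\xi|^2=|\xi'-\theta\xi''|^2+|\xi''|^2$. By Cauchy's inequality,
\begin{align*}
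\tfrac12|\xi'|^2+(1-2|\theta|^2)|\xi''|^2&\le|U^{-1}\xi|^2\le2|\xi'|^2+(1+3|\theta|^2)|\xi''|^2,\\
(1-2|\theta|^2)|\xi'|^2+\tfrac12|\xi''|^2&\le|U^{-1}\xi|^2\le(1+2|\theta|^2)|\xi'|^2+2|\xi''|^2.
\end{align*}
Using one of these four forms as the denominator multiplies the two blocks by factors in $[\frac12,2]$, so their spectra do not cross. The first line proves the claim for $i>m$, and the second for $i\le m$.
\end{proof}

\section{Interior second derivative estimates}\label{section estimates}
In this section $u\in C^4$ solves \eqref{family} with $|Du|\le M$, and $\lambda_i$ are the eigenvalues of $D^2u$. No constant depends on $\varepsilon$. Part I establishes the Jacobi inequality, and Part II applies it.

\subsection{Part I: the Jacobi inequality}
Let $\tau_0=1$. For $1\le m\le k-1$ and constants $\delta,N>0$, define
\[
\tau_m=(\lambda_1\cdots\lambda_m)^{-\frac1{k-m}},\qquad
\chi_m=\frac{\delta}{\tau_m^2}\sum_{r>m}\lambda_r^2+N\tau_m\sum_{p\le m}\frac1{\lambda_p},\qquad b_m=-\log\tau_m+\chi_m.
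\]

\begin{proposition}\label{Jacobi gap}
Given $m$ and $R\geq1$, there are positive constants $\delta,N,\eta_0,c,C$, depending only on $n,k,\Lambda,M,R$, with the following property. If
\begin{equation}\label{gap}
\lambda_{m+1}\le R\tau_m\quad\text{and}\quad\tau_m\le\eta_0\lambda_m\qquad\text{at }x_0,
\end{equation}
then $\chi_m(x_0)\le\frac12$, the function $b_m$ is $C^2$ near $x_0$, and
\[
\cL b_m\geq c\nF{b_m}^2-C\cT\qquad\text{at }x_0.
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $R$. We take $\eta_0\le1/(16R)$. Then $\lambda_m>\lambda_{m+1}$, so $b_m$ is $C^2$ near $x_0$. Rotate so that $D^2u(x_0)=\diag(\lambda_i)$. The indices $p,q$ run from $1$ to $m$, the indices $r,s$ from $m+1$ to $n$, and $i,j,l$ from $1$ to $n$. Fix the numbers, all evaluated at $x_0$,
\[
\tau=\tau_m,\quad d_p=\lambda_p,\quad d_r=\tau,\quad \eta_p=\frac{\tau}{\lambda_p},\quad\eta=\eta_m\le\eta_0,\quad \omega=\Big(\lambda_1+\frac1\tau\Big)^{1/2}\geq1.
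\]
By Lemma \ref{lower} and \eqref{gap}, at $x_0$ we have $\lambda_k\approx\tau$ and $P\approx1$. By \eqref{basic}, $\omega^2\le C\cT$.

\medskip\noindent\emph{Step 1: a partial Legendre transform.}
Near $x_0$ introduce coordinates $y$ and a function $v\in C^4$ by
\[
y_p=\frac{u_p}{\sqrt{d_p}},\qquad y_r=\sqrt\tau\,x_r,\qquad v=u-\sum_px_pu_p.
\]
From now on $\partial_i$, and subscripts on $v$ and $\ell$, refer to $y$. Then $v_p=-\sqrt{d_p}\,x_p$ and $v_r=u_r/\sqrt\tau$. Decompose $D^2u$ as in \eqref{block}, and set $X=\tau(A')^{-1}$, $Y=S/\tau$ and $B=-(v_{pq})$. Differentiating once more,
\begin{equation}\label{dictionary}
X_{pq}=\sqrt{\eta_p\eta_q}\,B_{pq},\qquad\theta_{pr}=\sqrt{\eta_p}\,v_{pr},\qquad Y_{rs}=v_{rs}.
\end{equation}
At $x_0$ we have $B=I$ and $\theta=0$, and $Y$ is diagonal with $0\le Y\le RI$. Let
\[
\ell=-\log\det B=\log(\tau^{k-m}\det A').
\]
By Lemma \ref{splitting}(a),
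\[
\cG=\ell+H(X,\theta,Y,z),\qquad H=\log\frac{\sum E_{IJ}Q_{IJ}}{f},
\]
and for $\varepsilon>0$ we have $\log\det D^2u=\ell+\log\det Y+\text{const}$. At $x_0$ the arguments $X,\theta,Y$ are bounded and $\sum E_{IJ}Q_{IJ}=P\approx1$. Hence the first and second derivatives of $H$ are bounded there. At $x_0$, varying $Y$ alone changes $D^2u$ linearly. The concavity of $P^{1/k}$, which extends by continuity to nonnegative matrices with $P>0$, thus gives
\begin{equation}\label{concavity}
H_{YY}[\dot Y,\dot Y]\le-\frac1k(H_Y\cdot\dot Y)^2.
\end{equation}

Let $a^{ij}$ be the derivative of $\ell+\kappa H+(1-\kappa)\log\det Y$ with respect to $v_{ij}$ at $x_0$, with $\kappa$ frozen. A variation $\dot A$ of $D^2u(x_0)$ changes $v_{ij}$ by $\dot A_{ij}/\sqrt{d_id_j}$. Therefore $a^{ij}=\sqrt{d_id_j}\,F^{ij}$. Lemma \ref{structure} and \eqref{dictionary} give
\begin{gather}
(a^{ij})\approx\diag(\alpha_i),\qquad\alpha_p=1,\qquad\alpha_r=1+\frac{1-\kappa}{Y_{rr}},\label{a1}\\
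a^{pq}=\delta_{pq}+O(\sqrt{\eta_p\eta_q}),\qquad a^{pr}=O(\sqrt{\eta_p}).\label{a2}
\end{gather}
At $x_0$ we have $\partial y_i/\partial x_j=\sqrt{d_i}\,\delta_{ij}$, and $|\cL y_i|\le C\omega$ by \eqref{basic}. So for any $C^2$ function $\phi$,
\begin{equation}\label{conversion}
\nF{\phi}^2=a^{ij}\partial_i\phi\,\partial_j\phi,\qquad|\cL\phi-a^{ij}\partial_{ij}\phi|\le C\omega\nF{\phi}.
\end{equation}

\medskip\noindent\emph{Step 2: differentiating the equation.}
All quantities are now evaluated at $x_0$. We have $|\partial_lz|\le C\omega$. The only nonzero second derivatives of the components of $z$ are
\[
\partial_{ll}x_p=-\frac{v_{llp}}{\sqrt{d_p}},\qquad\partial_{ll}u_r=\sqrt\tau\,v_{llr},\qquad\partial_{ll}u=\frac{\lambda_l}{d_l}+\sum_pu_p\,\partial_{ll}x_p.
\]
Hence $\kappa H_z\cdot\partial_{ll}z=V^iv_{lli}+O(1)$, with a vector $V$ which is independent of $l$ and satisfies $|V|\le C\omega$. Put
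\begin{gather*}
\tL=a^{ij}\partial_{ij}+V^i\partial_i,\qquad Z_l=\partial_l(X,\theta,Y,z),\qquad J_l=|\partial_lX|+|\partial_l\theta|+\omega,\\
w_l=(1-\kappa)\sum_{r,s}\frac{v_{lrs}^2}{Y_{rr}Y_{ss}}-\frac{(1-\varepsilon)\Psi''}{(1-\varepsilon)\Psi'+\varepsilon}(\partial_l\cG)^2.
\end{gather*}
Both terms of $w_l$ are nonnegative. Differentiating \eqref{family} once and twice in $y_l$ yields
\begin{gather*}
\ell_l+\kappa H_Y\cdot\partial_lY+(1-\kappa)\sum_r\frac{v_{lrr}}{Y_{rr}}=O(J_l),\\
\tL v_{ll}=-|\partial_lB|^2-\kappa D^2H[Z_l,Z_l]+w_l+O(1).
\end{gather*}
The first identity implies $\ell_l^2\le C\big(\kappa(H_Y\cdot\partial_lY)^2+w_l+J_l^2\big)$. Together with \eqref{concavity}, the second identity then gives
\begin{align}
\tL v_{ll}&\geq-|\partial_lB|^2+c\,(w_l+\ell_l^2)-CJ_l(J_l+|\partial_lY|),\label{below}\\
\tL v_{ll}&\le-|\partial_lB|^2+w_l+C(J_l^2+|\partial_lY|^2).\label{above}
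\end{align}

We sort the third order terms as follows:
\begin{gather*}
\cA=\sum_p\eta_p|\partial_pB|^2,\qquad\cB=\sum_r\alpha_r|\partial_rB|^2,\qquad\cC=\sum_l\alpha_l|\partial_lY|^2,\qquad\cD=\sum_pw_p,\\
\cE=\cA+\cB+\cC+\cD+\nF{\ell}^2,\qquad\cR=\sqrt\eta\,\cE+\omega\sqrt{\cE}+\omega^2.
\end{gather*}
By \eqref{dictionary}, the symmetry of $v_{ijl}$, and $Y_{rr}\le R$,
\begin{equation}\label{small}
\sum_l\alpha_l|\partial_lX|^2\le\eta(\cA+\cB),\qquad\sum_l\alpha_l|\partial_l\theta|^2\le\eta(\cB+\cC+R\cD).
\end{equation}
Consequently $\sum_lJ_l(J_l+|\partial_lY|)\le C\cR$.

\medskip\noindent\emph{Step 3: three differential inequalities.}
First,
\[
\tL\ell=\sum_p\tL v_{pp}+a^{ij}\langle\partial_iB,\partial_jB\rangle.
\]
By \eqref{a1} and \eqref{a2}, the last term is at least
\[
\sum_p|\partial_pB|^2-C\cA-C\sqrt{\cA\cB}+c\,\cB.
\]
The sum $\sum_p|\partial_pB|^2$ cancels against \eqref{below}. Since $\ell_r=-\tr\partial_rB$, we have $\sum_r\alpha_r\ell_r^2\le m\cB$. Therefore
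\begin{equation}\label{one}
\tL\ell\geq c\,\big(\cB+\cD+\nF{\ell}^2\big)-C\cA-C\cR.
\end{equation}
Second, by \eqref{above},
\begin{equation}\label{two}
\tL\tr X=-\sum_p\eta_p\tL v_{pp}\geq\cA-C\cR.
\end{equation}
Third, by \eqref{below} and $0\le Y_{rr}\le R$,
\begin{equation}\label{three}
\tL|Y|^2=2\sum_rY_{rr}\tL v_{rr}+2a^{ij}\langle\partial_iY,\partial_jY\rangle\geq c\,\cC-C\cB-C\cR.
\end{equation}

\medskip\noindent\emph{Step 4: the choice of constants.}
Write $\mu=k-m$ and
\[
\hat b=-\log\tau+\frac\ell\mu+\delta e^{2\ell/\mu}|Y|^2+Ne^{-\ell/\mu}\tr X.
\]
This is the expression $b_m$ formed with the eigenvalues of $\diag(A',S)$. We will have $N\geq1$, $\delta nR^2\le\frac14$ and $Nn\eta_0\le\frac14$. Then $\chi_m(x_0)\le\frac12$, and the number
\[
\vartheta=\frac{1+2\delta|Y|^2-N\tr X}{\mu}
\]
lies in $[\frac1{2k},2]$. We drop the nonnegative multiples of $\nF{\ell}^2$ and estimate the cross terms by \eqref{small}, to get
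\[
\tL\hat b\geq\vartheta\,\tL\ell+\delta\,\tL|Y|^2+N\,\tL\tr X-C\delta\nF{\ell}\sqrt{\cC}-CN\sqrt\eta\,\cE.
\]
Inserting \eqref{one}--\eqref{three}, we find
\[
\tL\hat b\geq(c-C\delta)\big(\cB+\cD+\nF{\ell}^2\big)+c\delta\,\cC+(N-C)\cA-CN\cR,
\]
where $c$ and $C$ do not depend on $\delta,N,\eta_0$. Fix $\delta$ small and $N$ large. Then $\tL\hat b\geq c\,\cE-C\cR$, and also $\nF{\hat b}^2\le C\cE$.

By Lemma \ref{splitting}(b), $b_m-\hat b+C|\theta|^2$ is nonnegative near $x_0$, and it vanishes at $x_0$. Hence $b_m$ and $\hat b$ have the same gradient at $x_0$, and $\tL b_m\geq\tL\hat b-C\eta\,\cE$ by \eqref{small}. With \eqref{conversion} this gives
\[
\cL b_m\geq c\,\cE-C\big(\sqrt\eta\,\cE+\omega\sqrt\cE+\omega^2\big).
\]
For $\eta_0$ small, the right-hand side is at least $\frac c2\cE-C\omega^2$. The proposition follows.
\end{proof}

To remove the hypothesis \eqref{gap}, we take a maximum over $m$.

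\begin{proposition}\label{Jacobi}
There are a constant $b_*\geq1$ and a continuous function $b\geq b_*$ such that
\begin{equation}\label{size}
\frac{\log\lambda_1}{k-1}\le b\le C+2k\log(1+\lambda_1),
\end{equation}
and the following holds. If $b(x_0)>b_*$, there is a $C^2$ function $\tilde b\le b$ near $x_0$, with $\tilde b(x_0)=b(x_0)$ and
\begin{equation}\label{Jacobi inequality}
\cL\tilde b\geq c_1\nF{\tilde b}^2-C_1\cT\qquad\text{at }x_0.
\end{equation}
Here $b_*,c_1,C_1$ depend only on $n,k,\Lambda,M$.
\end{proposition}

\begin{proof}
Choose $\Theta_*\geq1$ so that $\lambda_1\cdots\lambda_k\geq\Theta_*$ implies $\cG>1$. Let $\Theta_{k-1}=1$. Given $\Theta_m$ with $m\geq1$, apply Proposition \ref{Jacobi gap} with $R=(e\Theta_m)^k\Theta_*$. This fixes $\chi_m$ and $\eta_0$, and we set $\Theta_{m-1}=e\Theta_m/\eta_0$. Define
\begin{gather*}
\beta_0=b_*=\log\Theta_0,\qquad\beta_m=\log\frac{\Theta_m}{\tau_m}+\min\{1,\chi_m\}\quad(1\le m\le k-1),\\
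\beta_k=\log\frac1{\tau_{k-1}}+\log\frac{\lambda_1\cdots\lambda_k}{\Theta_*},\qquad b=\max_{0\le m\le k}\beta_m.
\end{gather*}
Then \eqref{size} holds. Suppose that $b(x_0)=\beta_m(x_0)$ with $m\geq1$.

Let $m\le k-1$. Then $\tau_m/\tau_i\le e\Theta_m/\Theta_i$ for $0\le i\le k-1$. Taking $i=m-1$ gives
\[
\frac{\tau_m}{\lambda_m}=\Big(\frac{\tau_m}{\tau_{m-1}}\Big)^{k-m+1}\le\eta_0.
\]
If $m\le k-2$, taking $i=m+1$ gives $\lambda_{m+1}/\tau_m=(\tau_m/\tau_{m+1})^{k-m-1}\le R$. If $m=k-1$, the inequality $\beta_k\le\beta_{k-1}$ gives $\lambda_k/\tau_{k-1}\le e\Theta_*\le R$. Thus \eqref{gap} holds, $\chi_m<1$ near $x_0$, and we take $\tilde b=b_m+\log\Theta_m$.

Let $m=k$. Since $\beta_k\geq\beta_{k-1}$, we have $\cG>1$ near $x_0$. So $\varepsilon>0$, $\kappa=0$, and $\det D^2u$ is constant near $x_0$. Diagonalize $D^2u(x_0)$ and set $T_{ijl}=u_{ijl}/\sqrt{\lambda_i\lambda_j\lambda_l}$. Let $\ell^{(t)}$ be the logarithm of the leading principal minor of $D^2u$ of order $t$. It touches $\log(\lambda_1\cdots\lambda_t)$ from below at $x_0$. With $p,q\le t<r,s$, differentiating $\det D^2u=\text{const}$ twice gives Pogorelov's identity
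\[
\cL\ell^{(t)}=\sum_{p,q,r}T_{pqr}^2+\sum_{p,r,s}T_{prs}^2.
\]
The $x$-derivatives of $\ell^{(t)}$ are $\ell^{(t)}_r=\sqrt{\lambda_r}\sum_pT_{ppr}$ and $\ell^{(t)}_p=-\sqrt{\lambda_p}\sum_rT_{prr}$. Hence $\nF{\ell^{(t)}}^2\le n\cL\ell^{(t)}$, and we take $\tilde b=\ell^{(k-1)}+\ell^{(k)}-\log\Theta_*$.
\end{proof}

\subsection{Part II: the maximum principle}
Subscripts again denote $x$-derivatives. At a maximum point of an auxiliary function where $b>b_*$, we replace $b$ by $\tilde b$ without changing the notation.

\begin{proof}[Proof of Theorem \ref{estimates}(a)]
We prove the estimate for every equation \eqref{family}, uniformly in $\varepsilon$. Assume $0\in\Omega$, and let $\varphi=\frac12(|x|^2+|Du|^2)$. By \eqref{basic},
\begin{equation}\label{phi}
\cL\varphi\geq\cT-C,\qquad\nF{\varphi}^2\le C\cT.
\end{equation}
For small $\sigma>0$, let $\zeta=-u-\sigma$. The function
\[
b+\alpha\varphi+\beta\log\zeta,\qquad\alpha=C_1+2,
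\]
attains its maximum over $\{\zeta>0\}$ at some point $x_0$. If $b(x_0)=b_*$, the maximum is at most $C$. Otherwise, at $x_0$,
\[
\beta\frac{\nF{\zeta}^2}{\zeta^2}=\frac1\beta\nF{(b+\alpha\varphi)}^2\le\frac2\beta\nF{b}^2+\frac{C\alpha^2}\beta\cT,
\]
and so, by \eqref{Jacobi inequality} and \eqref{phi},
\[
0\geq\Big(c_1-\frac2\beta\Big)\nF{b}^2+\Big(2-\frac{C\alpha^2}\beta\Big)\cT-C\alpha-\frac{C\beta}\zeta.
\]
Fix $\beta\geq2k$ so large that the first bracket is nonnegative and the second is at least $1$. Then $\lambda_1\le C\cT\le C/\zeta$ at $x_0$, and by \eqref{size} the maximum is again at most $C$. Letting $\sigma\to0$ gives $|u|^{(k-1)\beta}\lambda_1\le C$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimates}(b)]
Here $k=2$ and $\varepsilon=0$. After rescaling $B_{3r/4}$ to $B_1$, which changes $\Lambda$ and $M$ by amounts depending on $r$, we have $u\in C^4(\overline{B_1})$. We use the auxiliary function of Guan and Qiu \cite{Guan-Qiu},
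\[
2\log\rho+\log b+\beta\,(x\cdot Du-u)+\frac\alpha2|Du|^2,\qquad\rho=1-|x|^2.
\]
Let $x_0$ be a maximum point, and diagonalize $D^2u(x_0)$. Since $b\geq\log\lambda_1$, it suffices to bound $\rho^2b$ at $x_0$. Assume that this number is large in terms of the data, $\alpha$ and $\beta$. By \eqref{size}, $\rho^2\lambda_1$ is then large as well. By Lemma \ref{structure},
\[
\lambda_2\approx\frac1{\lambda_1},\qquad\cT\approx\lambda_1,\qquad\nF{\phi}^2\approx\frac{\phi_1^2}{\lambda_1}+\lambda_1\sum_{i\geq2}\phi_i^2.
\]
From \eqref{basic} and \eqref{Jacobi inequality} we get
\begin{gather*}
|\cL(x\cdot Du-u)|\le C,\qquad\cL|Du|^2\geq c\lambda_1-C,\qquad\cL\log\rho\geq-\frac{C\lambda_1}{\rho^2},\\
\cL\log b\geq(c_1b-1)\nF{\log b}^2-C\lambda_1.
\end{gather*}
Therefore, with $c_2,C_2$ independent of $\alpha$ and $\beta$,
\begin{gather}
0\geq\frac{c_1}2\,b\,\nF{\log b}^2+c_2\alpha\lambda_1-\frac{C_2\lambda_1}{\rho^2},\label{second order}\\
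(\log b)_i=\frac{4x_i}\rho-\lambda_i(\beta x_i+\alpha u_i).\label{first order}
\end{gather}
We fix $\alpha=5C_2/c_2$ and $\beta=2\alpha M+4$.

\smallskip\noindent\textbf{Case 1: $|x|^2\le\frac12$.} Then $\rho^{-2}\le4$, which contradicts \eqref{second order}.

\smallskip\noindent\textbf{Case 2: $\sum_{i\geq2}x_i^2\geq\frac14$.} By \eqref{first order},
\[
\Big(\sum_{i\geq2}(\log b)_i^2\Big)^{1/2}\geq\frac2\rho-\frac{C(\alpha+\beta)}{\lambda_1}\geq1.
\]

\smallskip\noindent\textbf{Case 3: $x_1^2\geq\frac14$.} By \eqref{first order}, $|(\log b)_1|\geq2\lambda_1-4/\rho\geq\lambda_1$.

\smallskip
One of the three cases always occurs. In the last two, $\nF{\log b}^2\geq c\lambda_1$, and \eqref{second order} gives $\rho^2b\le C$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section main}
We first construct smooth convex solutions of \eqref{family}.

\begin{lemma}\label{existence}
Let $\Omega$ be bounded, smooth and uniformly convex, and let $E,f\in C^\infty(\overline\Omega)$ depend on $x$ only. For every $\varepsilon_0\in(0,1]$, equation \eqref{family} with $\varepsilon=\varepsilon_0$ has a solution $v\in C^\infty(\overline\Omega)$ with $D^2v>0$ and $v=0$ on $\partial\Omega$.
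\end{lemma}
\begin{proof}
For $\varepsilon=1$ this is the classical theorem for the Monge--Amp\`ere equation \cite{CNS}. We use the continuity method for $\varepsilon\in[\varepsilon_0,1]$. The linearized operator has no zeroth order term, which gives openness. For closedness we need a bound in $C^2(\overline\Omega)$, and here constants may depend on $\varepsilon_0$ and $\Omega$.

Let $\varrho$ be a smooth uniformly convex defining function of $\Omega$, negative inside. By Lemma \ref{lower}, $\det D^2v\approx1$. Comparison gives $C\varrho\le v\le c\varrho$. Hence $|Dv|\le C$ in $\Omega$, and on $\partial\Omega$ the tangential block of $D^2v$ is comparable to the identity. Also $\tr F\geq\varepsilon_0\tr(D^2v)^{-1}\geq c$.

Let $\xi$ be a smooth vector field on $\overline\Omega$ tangent to $\partial\Omega$. By \eqref{basic} and the last assertion of Lemma \ref{structure},
\[
|\cL(\xi\cdot Dv)|=\big|\xi^l\cL v_l+2F^{ij}\xi^l_iv_{lj}+F^{ij}\xi^l_{ij}v_l\big|\le C\tr F.
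\]
Since $\cL\varrho\geq c\tr F$ and $\xi\cdot Dv=0$ on $\partial\Omega$, we obtain $|\xi\cdot Dv|\le C|\varrho|$. This bounds the mixed second derivatives on $\partial\Omega$. The double normal derivative is then bounded because $\det D^2v\le C$.

At an interior maximum point of $b+(C_1+2)\varphi$, either $b=b_*$, or \eqref{Jacobi inequality} and \eqref{phi} give $\cT\le C$. In view of \eqref{size}, $|D^2v|\le C$ in $\Omega$. So $D^2v$ stays in a compact set of positive definite matrices. The operator is concave, and the global Evans--Krylov and Schauder estimates \cite[Chapter 17]{GT} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the equation in a chart.}
Place the origin in the interior of $K$. It suffices to work near an arbitrary point of $\bS^n$, which we take to be $e_{n+1}$. Extend support functions to be homogeneous of degree one, and for $x\in\bR^n$ set
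\[
u(x)=h_K(x,1)-h_K(0,1)-1,\qquad g_j(x)=h_{L_j}(x,1).
\]
Then $\Omega=\{u<0\}$ is a bounded convex domain containing $0$, and $D^2g_j>0$.

For a convex function $\phi$, let $\cM[\phi]$ be the polarization of Alexandrov's Monge--Amp\`ere measure, evaluated at $(\phi[k],g_1,\ldots,g_{n-k})$. The following properties are inherited from the Monge--Amp\`ere measure \cite{Figalli}, the first one by mollification. The measure $\cM[\phi]$ is nonnegative and depends locally on $\phi$. If two convex functions agree near the boundary of a ball, their measures give the ball the same mass. If $\phi\in C^{1,1}$, then $\cM[\phi]=P(x,D^2\phi)\,dx$, where
\[
P(x,A)=\Disc(A[k],D^2g_1,\ldots,D^2g_{n-k}).
\]

The subgradient image of a set under $h_K(\cdot,1)$ is the projection to $\bR^n$ of the corresponding part of $\partial K$. By polarization, \eqref{mixed} therefore becomes
\begin{equation}\label{chart}
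\cM[u]=\tilde f\,dx,\qquad\tilde f(x)=(1+|x|^2)^{-\frac{n+2}2}f\Big(\frac{(x,1)}{\sqrt{1+|x|^2}}\Big).
\end{equation}
By Lemma \ref{examples}, $P$ and $\tilde f$ satisfy Definition \ref{class} on bounded sets.

\medskip\noindent\emph{Step 2: touching by smooth functions.}
Let $\phi$ be $C^2$ near $x_0$. We claim:
\begin{enumerate}
\item[(i)] if $\phi$ touches $u$ from above at $x_0$, then $D^2\phi\geq0$ and $P(x,D^2\phi)\geq\tilde f$ at $x_0$;
\item[(ii)] if $\phi$ touches $u$ from below at $x_0$ and $D^2\phi(x_0)>0$, then $P(x,D^2\phi)\le\tilde f$ at $x_0$.
\end{enumerate}
In (i), $D^2\phi(x_0)\geq0$ because $u$ is convex. Suppose that $P<\tilde f$ at $x_0$. Adding a small multiple of $|x-x_0|^2$, we may assume that on a small ball $B$ the function $\phi$ is convex, the contact is strict, and $P(x,D^2\phi)<\tilde f$. Choose a small $t>0$ for which $\{u=\phi-t\}$ is a null set. Then $O=\{u>\phi-t\}$ is nonempty, open and relatively compact in $B$, and
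\[
\int_BP(x,D^2\phi)=\cM\big[\max\{u,\phi-t\}\big](B)\geq\int_O\tilde f+\int_{B\setminus O}P(x,D^2\phi).
\]
This is a contradiction. For (ii), subtract a small multiple of $|x-x_0|^2$ and compare $\max\{u,\phi+t\}$ with $u$ in the same way.

\medskip\noindent\emph{Step 3: approximation.}
Exhaust $\Omega$ by smooth uniformly convex domains $\Omega_j$. Let $v_j$ be the solution from Lemma \ref{existence} on $\Omega_j$, with data $P,\tilde f$ and $\varepsilon=\varepsilon_j\to0$. Fix $\sigma\in(0,1)$, and let $d=\diam\Omega$. We show that for large $j$,
\begin{equation}\label{squeeze}
(1+\sigma)u+\sigma(|x|^2-d^2)\le v_j,\qquad(1+\sigma)v_j\le u+\max_{\partial\Omega_j}|u|\qquad\text{in }\Omega_j.
\end{equation}
Both inequalities hold on $\partial\Omega_j$.

If the first fails, then $(v_j-\sigma|x|^2)/(1+\sigma)$, plus a constant, touches $u$ from above at an interior point. By (i), at that point $D^2v_j\geq2\sigma I$ and $\cG(x,D^2v_j)\geq k\log(1+\sigma)$. The left-hand side of \eqref{family} is then positive when $\varepsilon_j$ is small, which is impossible.

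If the second fails, then $(1+\sigma)v_j$, plus a constant, touches $u$ from below at an interior point. By Lemma \ref{lower}, $P(x,(1+\sigma)D^2v_j)\geq(1+\sigma)^ke^{-C\varepsilon_j}\tilde f$. For large $j$ this contradicts (ii).

Since $\sigma$ is arbitrary, \eqref{squeeze} gives $\sup_{\Omega_j}|v_j-u|\to0$. For large $j$, the set $\{v_j<-\frac14\}$ lies in $\{u<-\frac18\}$, at a fixed distance from $\partial\Omega_j$. So $|Dv_j|$ is uniformly bounded on it, by convexity. We apply Theorem \ref{estimates}(a), which was proved for \eqref{family} uniformly in $\varepsilon$, to $v_j+\frac14$ on this set. It bounds $D^2v_j$ on $\{u<-\frac12\}$ independently of $j$. As $u(0)=-1$, we conclude that $u$ is $C^{1,1}$ near $0$.

\medskip\noindent\emph{Step 4: higher regularity.}
Near $0$ we now have $P(x,D^2u)=\tilde f$ almost everywhere, and $D^2u$ lies in a compact set $\mathcal K=\{0\le A\le CI,\ \sigma_k(A)\geq c\}$. Define
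\[
\widehat\cG(x,A)=\inf_{A_0\in\mathcal K}\big\{\cG(x,A_0)+\cG^{ij}(x,A_0)(A-A_0)_{ij}\big\}.
\]
This operator is concave, uniformly elliptic by Lemma \ref{structure}, and Lipschitz in $x$ with constant $C(1+|A|)$. By concavity of $\cG$, it equals $\cG$ on $\mathcal K$. Thus $u$ is a strong solution, hence a viscosity solution \cite{Lions}, of $\widehat\cG(x,D^2u)=0$. Viscosity solutions of such equations are $C^{2,\alpha}$ for some $\alpha>0$ \cite[Theorems 6.6 and 8.1]{CC}. Schauder theory for the smooth equation $\cG=0$ then gives $u\in C^\infty$ near $0$. Hence $h_K\in C^\infty(\bS^n)$.

\medskip\noindent\emph{Step 5: the bound for the radii.}
Now constants depend only on the data listed in the theorem. By Lemma \ref{structure}, $\sigma_k(W_K)\approx1$. Translate $K$ so that $K_0\subset K\subset(n+1)K_0$, where $K_0$ is John's ellipsoid, with semi-axes $a_1\geq\cdots\geq a_{n+1}$ along the coordinate axes. The integrals of $h_K$, $\sigma_k(W_K)$ and $h_K\sigma_k(W_K)$ are multiples of the intrinsic volumes $V_1$, $V_k$ and $V_{k+1}$ of $K$. By monotonicity, $V_i\approx a_1\cdots a_i$. Hence $a_1\cdots a_k\approx1$ and $a_1\cdots a_{k+1}\approx a_1$, so that $a_1\approx a_{k+1}\approx1$.

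To bound $a_{n+1}$ from below, let $t=(n+1)a_{n+1}$ and $v(x)=h_K(x,1)$, with $x=(x',x'')\in\bR^k\times\bR^{n-k}$. Then $v(0)\le t$ and $v\geq a_k|x'|$. On the boundary of the set $\{|x'|\le4t/a_k,\ |x''|\le1\}$, the function
\[
v-\frac{a_k^2}{8t}|x'|^2+2t|x''|^2
\]
is at least $2t$. So it has an interior minimum, and there $\lambda_k(D^2v)\geq a_k^2/(4t)$. The set lies in a ball of radius $C$, on which $\sigma_k(D^2v)\le C$. Hence $t\geq c$.

Thus $B_c\subset K\subset B_C$. In each chart of Step 1, the diameter of $\Omega$ and $|Du|$ are therefore bounded by $C$. Theorem \ref{estimates}(a) now bounds $D^2u(0)=W_K(e_{n+1})$.
\end{proof}

\section{Proof of Corollary \ref{normed}}\label{section corollary}
\begin{proof}[Proof of Corollary \ref{normed}]
(b) Extend $\gamma$ to be homogeneous of degree one. For a graph, the $\kappa_i^\gamma$ are the eigenvalues of $G(Du)D^2u$, where $G(p)=D_p^2[\gamma(p,-1)]>0$. So Lemma \ref{examples} and Theorem \ref{estimates}(b) apply.

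(a) Let $\Phi$ be the gauge function of $K$, so that $\Sigma=\{\Phi=1\}$. Rotate a given point of $\Sigma$ onto the positive $e_{n+1}$-axis, and let $u(x)=\Phi(x,1)$. This function is convex, $|Du|\le1/r_1$, and $|(x,1)|/r_2\le u\le|(x,1)|/r_1$. The hypersurface and its normal are given by
\[
X=\frac{(x,1)}u,\qquad\nu=\frac{\mathbf n}{|\mathbf n|},\qquad\mathbf n=(Du,\,u-x\cdot Du),\qquad\frac1{r_2}\le|\mathbf n|\le\frac1{r_1}.
\]
Let $\Pi:\nu^\perp\to\bR^n\times\{0\}$ be the projection along $(x,1)$. Since $D^2\Phi$ annihilates $X$, the second fundamental form is $\frac u{|\mathbf n|}\Pi^TD^2u\,\Pi$. The equation therefore reads
\[
\sigma_k(G\,D^2u)=\psi(X,\nu),\qquad G=\frac u{|\mathbf n|}\,\Pi\,(\nabla^2\gamma+\gamma I)(\nu)\,\Pi^T,
\]
where $G$, $X$ and $\nu$ are smooth functions of $(x,u,Du)$. On the bounded set $\{u<u(0)+1\}$, both $\Pi$ and $\Pi^{-1}$ are bounded, because $\langle\mathbf n,(x,1)\rangle=u\geq1/r_2$. So this is a mixed Hessian equation with controlled $\Lambda$. Theorem \ref{estimates}(a), applied to $u-u(0)-1$, bounds $D^2u(0)$.
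\end{proof}

\begin{remark}\label{counterexample}
Convexity is needed in Theorem \ref{estimates}(b). In $\bR^3$, consider
\[
\sigma_2(D^2u)+u_1^2\,(u_{11}u_{22}-u_{12}^2)=1.
\]
This is $\sigma_2(G\,D^2u)=1$ with $G=\diag(g,g,1/g)$ and $g=(1+u_1^2)^{1/2}$. Fix $s>0$. For $0<t<1$, let
\[
u=\phi(x_1)+\frac s2\big((1+t)x_2^2-x_3^2\big),\qquad t\phi'+\frac{1+t}3(\phi')^3=\frac{1+s^2(1+t)}s\,x_1,\qquad\phi(0)=0.
\]
Differentiating the relation for $\phi'$ shows that $u$ is a smooth solution with $\phi''>0$, so $D^2u\geq-sI$. The matrix $G\,D^2u$ has two positive eigenvalues and $\sigma_2=1$, so its trace is positive and $u$ is admissible. As $t\to0$, the norms $\|u\|_{C^1(B_1)}$ remain bounded, while $u_{11}(0)\geq1/(st)\to\infty$.
\end{remark}

\section{Related work and methods}\label{Literature}
We begin with the geometric problems. Regularity in the Minkowski problem was proved by Lewy \cite{Lewy} and Nirenberg \cite{Nirenberg} for surfaces, and by Pogorelov \cite{Pogorelov} and Cheng--Yau \cite{Cheng-Yau} in all dimensions. For the Christoffel--Minkowski problem, Guan and Ma \cite{Guan-Ma} found a sufficient condition for a convex solution, and Guan, Ma and Zhou \cite{GMZ} constructed smooth admissible solutions. With other reference bodies, the closest works known to us concern existence. Colesanti, Focardi, Guan and Salani \cite{CFGS} treat the linear case $k=1$, and Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO} treat bodies of revolution. The anisotropic Gauss curvature equation was studied by Xia \cite{Xia}.

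For the operator $\sigma_k(D^2u)$, Theorem \ref{estimates}(a) goes back to Pogorelov \cite{Pogorelov} when $k=n$, and to Chou and Wang \cite{Chou-Wang} in general. Right-hand sides depending on the gradient were handled by Guan--Ren--Wang \cite{GRW}, Li--Ren--Wang \cite{LRW} and Zhang \cite{Zhang}, under various convexity assumptions. Purely interior estimates began with Heinz \cite{Heinz} in the plane. Guan and Qiu \cite{Guan-Qiu} proved them for convex solutions of the $\sigma_2$ equations in all dimensions. B.~Wang \cite{Wang} carried their argument over to $\sigma_k/\sigma_{k-2}$, using the concavity inequalities of Li--Wu \cite{Li-Wu-1} and Dong--Zhang \cite{Dong-Zhang}. For constant right-hand sides, convexity has since been removed by Li--Wu \cite{Li-Wu-2}, Qiu--Yan \cite{Qiu-Yan} and Han--Ma \cite{Han-Ma}. All of these estimates concern symmetric functions of eigenvalues.

Several devices used above have earlier sources. The partial Legendre transform is classical; see \cite{Liu} for its use in Heinz's estimate. Distinguishing cases by the number of large eigenvalues is a feature of \cite{GRW}. Adding a convex function of the Hessian to gain third order terms goes back at least to Caffarelli and Yuan \cite{Caffarelli-Yuan}. Enforcing convexity by a penalization involving the determinant is in the spirit of Trudinger and Wang \cite{TW}. What we add is the quantity $b_m$, its Jacobi inequality in the absence of symmetry, and a penalization for which this inequality is uniform.

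\end{document}
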